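\documentclass[authoryear]{elsarticle}
\usepackage{amsmath,amssymb,stmaryrd,cmll}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newdefinition{defn}{Definition}
\newproof{pf}{Proof}

\newcommand{\Lev}{\ensuremath{\mathbf{L^3}}}
\newcommand{\Rel}{\ensuremath{\mathbf{Rel}}}
\newcommand{\Coh}{\ensuremath{\mathbf{Coh}}}
\newcommand{\Set}{\ensuremath{\mathbf{Set}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\Bool}{\mathbb B}
\newcommand{\Int}{\mathbb Z}
\newcommand{\id}{\mathit{id}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ev}[1]{\{#1\}}

\begin{document}

\begin{frontmatter}
\title{The Models of Linear Logic that Detect Stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Boudes, Mazza and Tortora de Falco proved that, in a
``swap-sensitive'' model, a normal multiplicative exponential proof belongs to
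linear logic by levels exactly when its denotation is invariant under certain
involutions. We replace their hypothesis with a necessary and sufficient
condition, which bears only on the dualizing object of the model. In their
setting, it says that no power of the dereliction $\oc 1\to 1$ equals the
weakening. The condition lies strictly between swap-sensitivity and
non-triviality, and when it fails no property of denotations characterizes the
system. The theorem holds with or without mix, and extends to the binary
additives and to second order quantifiers, read as products. This gives a
relational characterization of second order linear logic by levels. Once the
additive unit $\top$ is admitted, the characterization fails in every model.
\end{abstract}
\end{frontmatter}

\section*{Introduction}

A proof of linear logic is \emph{stratified} when its formulas can be arranged
in layers which cut-elimination keeps apart. In the light logics of
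\citet{Girard98}, the layers come from the nesting of boxes. In the larger
system of \citet{BM}, \emph{linear logic by levels} (\Lev), they come from
integers attached to formulas, and they still force an elementary bound on
normalization.

\citet{BMT} discovered that this syntactic property leaves a trace in
denotational semantics. They equip the interpretation of each formula with a
sequence of involutions, which fix the denotation of every proof of \Lev. They
also prove the converse for normal proofs, under two restrictions: the proof must
be propositional and free of additives, and the model must be
\emph{swap-sensitive}.

We determine how far these restrictions can be lifted. The outcome is that
\emph{the involutions recognize \Lev\ in every model in which anything does, and
whether this happens is decided at the dualizing object}.

\subsection*{Background}

\paragraph*{Semantic characterizations of light logics}
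\citet{LT} showed that the proofs of elementary and soft linear logic are
recognized, among those of linear logic, by a closure property of their
relational denotation. They called such a result \emph{relative completeness}.
The theorem of \citet[Sect.~3.4]{BMT} is relative completeness for \Lev, stated
for a class of categorical models. It is the closest predecessor of this paper,
and we know of no later strengthening of it. The involutions used below, and
their soundness in the propositional case, come from that work.

\paragraph*{Separating proofs}
Swap-sensitivity asks that the denotation of a normal proof net change whenever
some of its identities on $X\otimes X$ are replaced with symmetries. It is thus
a weak form of injectivity, a property established for the relational model and
multiplicative exponential nets by \citet{dC}. Like injectivity, it quantifies
over all nets of all types.

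One might expect it to be superfluous. A Cartesian closed category which is not
a preorder separates any two distinct simply typed $\beta\eta$-normal forms,
under a suitable assignment \citep{Simpson,DP}. We shall see that non-triviality
is not enough here. We do borrow the general strategy of such results, which goes
back to B\"ohm and Statman: to transport a difference between proofs to a fixed
small type.

\subsection*{Levels and tests}
In Sect.~\ref{s:levels} we recall \Lev\ and its semantics, allowing any
combination of binary additives, quantifiers and mix. We read $\forall X.A$ as
the product of all its instances. Although circular, this prescription can be met
in the relational model and in coherence spaces. Our second order results
concern this reading, and we do not claim that every model supports it.

\subsection*{An algebra on the dualizing object}
In Sect.~\ref{s:algebra} we put on $\bot$ a generic multiplication and, for the
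additives, a generic choice. A model is \emph{regular} if every term built from
these operations depends on all the variables occurring in it. For the proofs
considered by \citet{BMT}, this amounts to
\[
  t^N\neq \id_1\qquad\text{for all }N\geq 1,
\]
where $t$ is the generic scalar, that is, the dereliction $\oc1\to1$. The main
tool is a family of \emph{observers}, which evaluate a normal proof to a term
having the shape of its proof tree, with one leaf for each axiom.

\subsection*{Characterizations of linear logic by levels}
In Sect.~\ref{s:char} we prove that the Booleans $1\oplus1$ characterize \Lev\ in
every regular model, whereas an irregular model identifies, under all
assignments, a proof of \Lev\ with a normal proof outside \Lev\
(Theorem~\ref{th:main}). For the original setting we also give an exact criterion
for each assignment separately, from which the theorem of \citet{BMT} follows
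(Theorem~\ref{th:base}).

We then exhibit non-trivial irregular models, as well as a regular model which
is not swap-sensitive. The relational model characterizes second order \Lev\ with
binary additives, and coherence spaces do so exactly when additives are absent
(Theorem~\ref{th:second}). Lastly, we show that the additive units cannot be
included, whatever the model (Proposition~\ref{p:top}).

\section{Levels and Tests}\label{s:levels}

\subsection{The logical systems}

The basic system is multiplicative exponential linear logic with the self-dual
paragraph modality. Its formulas are
\[
 A,B::=X\mid X^\bot\mid 1\mid\bot\mid A\otimes B\mid A\parr B
       \mid\oc A\mid\wn A\mid\S A .
\]
Its proofs are those of the one-sided sequent calculus \citep{Girard87}, with an
extra rule deriving $\vdash\Gamma,\S A$ from $\vdash\Gamma,A$. A \emph{fragment}
is one of the eight systems obtained by adding some, all or none of the
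following:
\begin{itemize}
\item the binary additives $\with$ and $\oplus$;
\item the second order quantifiers $\forall$ and $\exists$;
\item the mix rules, one deriving the empty sequent and the other deriving
$\vdash\Gamma,\Delta$ from $\vdash\Gamma$ and $\vdash\Delta$.
\end{itemize}
Bound variables and eigenvariables are taken up to renaming. The nets of
\citet{BMT} represent the proofs of the basic system with mix.

\begin{defn}[Linear logic by levels]
An \emph{indexing} of a proof assigns an integer to each formula of each of its
sequents, in such a way that:
\begin{itemize}
\item the two formulas of an axiom have the same index, as do the two formulas
removed by a cut;
\item the context formulas of a rule keep their indexes;
\item if the principal formula of a rule has index $i$, then its active formulas
have index $i+1$ for promotion, dereliction and paragraph, and index $i$ for the
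other rules.
\end{itemize}
A proof is \emph{in} \Lev\ if some indexing assigns $0$ to all of its
conclusions.
\end{defn}

In a cut-free proof, start from $0$ on the conclusions and go upwards. The last
two clauses assign to each formula a unique non-negative integer, its
\emph{level}. The proof is in \Lev\ iff the two formulas of each axiom have equal
levels.

We call a proof \emph{normal} if it is cut-free and its axioms are atomic. Some
restriction on axioms is needed, also in the theorem of \citet{BMT}. Indeed, the
proof of $\vdash\wn\bot,1$ by an axiom and a dereliction is not in \Lev, but its
$\eta$-expansion is, and the two have the same denotation. On the other hand, if
every axiom of a cut-free proof contains an atom, $\eta$-expansion does not
affect membership in \Lev.

\subsection{Interpretations}

A \emph{model} is a $*$-autonomous category $\cL$ with finite products, together
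with a linear-non-linear adjunction \citep{Mellies}. We write $\oc$ for the
resulting comonad and $\varepsilon$ for its counit, and we suppress the canonical
isomorphisms. For fragments with mix we make the usual assumption $\bot=1$, so
that mix is interpreted by the tensor product.

A \emph{point} of an object $A$ is a morphism $1\to A$. A \emph{copoint} is a
morphism $A\to\bot$, or equivalently a point of $A^\bot$. The \emph{scalars}
$1\to1$ form a commutative monoid.

\begin{defn}[Interpretation]\label{d:int}
Let $s$ be an involution of an object $D$ of $\cL$. An \emph{interpretation} of a
fragment $\cF$ with \emph{base} $(D,s)$ associates with each formula $A$ an
object $\sem A$ and a family $(\theta^A_k)_{k\in\Int}$ of involutions of
$\sem A$, called \emph{tests}, such that:
\begin{enumerate}
\item $\sem X=D$ for each variable $X$, with $\theta^X_0=s$ and $\theta^X_k=\id$
for $k\neq0$;
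\item $\sem 1=1$ with identity tests, and objects and tests commute with
negation, $\otimes$ and $\with$;
\item $\sem{\S A}=\sem A$ with $\theta^{\S A}_k=\theta^A_{k-1}$, and
$\sem{\oc A}=\oc\sem A$ with $\theta^{\oc A}_k=\oc\theta^A_{k-1}$;
\item if $\cF$ has quantifiers, $\sem{\forall X.A}$ is a product of the objects
$\sem{A[C/X]}$, where $C$ ranges over the formulas of $\cF$, with projections
$p_C$ satisfying
$p_C\circ\theta^{\forall X.A}_k=\theta^{A[C/X]}_k\circ p_C$; moreover,
$\sem{\forall X.X}$ has a point.
\end{enumerate}
\end{defn}

The remaining connectives are determined by duality. The last requirement, which
is automatic if $\cL$ has zero morphisms, gives each $\sem C$ a point and hence,
by duality, a copoint.

Without quantifiers, each base determines exactly one interpretation, and
$(\sem A,\theta^A)$ is the ``shifted interpretation'' of $A$ of \citet{BMT}.
Their \emph{default assignments} are the bases $(\Xi\otimes\Xi,\gamma)$, where
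the symmetry $\gamma$ is not the identity.

A proof $\pi$ of $\vdash A_1,\ldots,A_r$ denotes a point $\sem\pi$ of
$\sem{A_1}\parr\cdots\parr\sem{A_r}$, defined by induction on its height. The
paragraph rule is ignored, and the other propositional rules are treated as
usual. A $\forall$ rule with premise $\pi_1$ gives the tuple of the points
$\sem{\pi_1[C/X]}$; this makes sense because substitution preserves height and
$\parr$ preserves products. An $\exists$ rule composes with the coproduct
injection indexed by its witness. Denotations are invariant under cut-elimination
and $\eta$-expansion, since the steps involving quantifiers are instances of the
laws of products, and all steps are stable under substitution.

Let \Rel\ be the relational model, with the finite multiset exponential. Let
\Coh\ be the model of coherence spaces, with either the set or the multiset
exponential.

\begin{prop}\label{p:exist}
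In \Rel\ and in \Coh, every fragment has an interpretation with any given base.
\end{prop}
\begin{pf}
We use the standard method for recursive types in coherence spaces
\citep[see][]{EJ}. Consider spaces equipped with a $\Int$-indexed family of
involutions. Write $U\subseteq V$ if $U$ is an induced subgraph of $V$ and its
involutions are the restrictions of those of $V$. Negation, $\otimes$, $\oc$,
binary and countable $\with$, and the shift of indexes are monotone, and they
preserve unions of increasing sequences.

Regard the clauses of Definition~\ref{d:int} and their duals as a system of
equations, with one unknown for each formula, and iterate it from the empty
spaces. Dual formulas receive dual spaces at each stage, and the union of the
stages is a solution. The empty clique is a point of every space. For \Rel, do
the same without coherence.\qed
\end{pf}

This semantics records witnesses as syntactic objects, somewhat as the games of
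\citet{Hughes} do. Some record is indispensable, since $\exists X.X$ has normal
proofs both inside and outside \Lev.

\subsection{Soundness}

\begin{defn}[Invariance, completeness]
For $\Gamma=A_1,\ldots,A_r$, let
$\theta^\Gamma_k=\theta^{A_1}_k\parr\cdots\parr\theta^{A_r}_k$. A proof $\pi$ of
$\vdash\Gamma$ is \emph{invariant} if $\theta^\Gamma_k\circ\sem\pi=\sem\pi$ for
all $k$. An interpretation is \emph{complete} if all invariant normal proofs of
its fragment are in \Lev.
\end{defn}

\begin{lem}[Soundness]\label{l:sound}
Every proof in \Lev\ is invariant.
\end{lem}
\begin{pf}
We show by induction on the height that, if an indexing of $\pi$ assigns $i_j$ to
the conclusion $A_j$, then $\sem\pi$ is fixed by
$\theta^{A_1}_{k-i_1}\parr\cdots\parr\theta^{A_r}_{k-i_r}$. At an axiom or a cut,
the same involution is applied on both sides, and the two copies cancel. The
other propositional rules are natural in their context and active formulas, and
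the shift in clause~3 matches the change of index. For promotion, note that the
tests of the context have the form $\wn f$, as naturality requires.

The injections and projections of quantifiers commute with tests. This settles
the $\exists$ rule. It also reduces the $\forall$ rule to the proofs
$\pi_1[C/X]$, which inherit the indexing of the premise $\pi_1$.\qed
\end{pf}

\section{An Algebra on the Dualizing Object}\label{s:algebra}

\subsection{Generic points}

A model may have very few points, so we shall adjoin some. A \emph{context} is an
object $P=\oc Q_1\otimes\cdots\otimes\oc Q_r$. Let $\cL_P$ be the category with
the objects of $\cL$ in which a morphism $A\to B$ is a morphism $P\otimes A\to B$
of $\cL$; composition and tensor use the comonoid structure of $P$. This category
is $*$-autonomous. Weakening $P$ gives a functor $\cL\to\cL_P$, which we leave
implicit. It preserves the $*$-autonomous structure, products and coproducts.

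By dereliction and weakening, each $Q_j$ has a \emph{generic} point in $\cL_P$.
Given points of the $Q_j$ in another context $P'$, their promotions form a
comonoid morphism $P'\to P$. Precomposition with it is a functor
$\cL_P\to\cL_{P'}$ which fixes the morphisms of $\cL$, preserves the above
structure, and sends the generic points to the given ones. Hence an equation
about generic points may be \emph{specialized} to arbitrary points, in any
context.

Let $a$ be a copoint of $A$ in $\cL_P$. Promoting it as a point of $A^\bot$
yields a copoint $a^{\wn}$ of $\wn A$. The usual laws of promotion read
\begin{equation}\label{e:prom}
\begin{aligned}
 a^{\wn}\circ\mathsf{der}&=a, &\qquad
 a^{\wn}\circ\mathsf{contr}&=a^{\wn}\parr a^{\wn},\\
 a^{\wn}\circ\mathsf{weak}&=\id_\bot, &
 a^{\wn}\circ\wn f&=(a\circ f)^{\wn},
\end{aligned}
\end{equation}
where $f$ is a morphism of $\cL$, and $\mathsf{der}$, $\mathsf{weak}$,
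$\mathsf{contr}$ are the structural morphisms into $\wn A$.

\subsection{Regular models}

The \emph{terms} of a fragment $\cF$ are built from variables $x,y$ using a
binary operation $\cdot$, a binary operation $\diamond$ if $\cF$ has additives,
and a constant $e$ if $\cF$ has mix. Given copoints $\mu$ of $\bot\otimes\bot$
and $\beta$ of $\bot\with\bot$, the operations act on points of $\bot$ by
\[
 a\cdot b=\mu\circ(a\otimes b),\qquad
 a\diamond b=\beta\circ\langle a,b\rangle,\qquad e=\id_1 .
\]
Since $\beta$ is a point of $1\oplus1$, one may read $a\diamond b$ as ``if
$\beta$ then $a$ else $b$''. When $\cF$ has mix, $\mu$ is always the canonical
map $1\otimes1\to1$, so that $\cdot$ is the product of scalars.

The \emph{generic value} of a term is obtained by taking for $\mu,\beta,x,y$ the
generic points of the context
\[
 P_\cF=\oc\bigl((\bot\otimes\bot)^\bot\bigr)\otimes
       \oc\bigl((\bot\with\bot)^\bot\bigr)\otimes\oc\bot\otimes\oc\bot .
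\]
The first factor is omitted if $\cF$ has mix, and the second if $\cF$ has no
additives.

\begin{defn}[Regularity]
A model is \emph{regular for} $\cF$ if, for every term $E(x,y)$ of $\cF$ in which
$y$ occurs, the generic values of $E(x,y)$ and $E(x,x)$ differ.
\end{defn}

The name comes from universal algebra, where an identity is called regular if the
same variables occur on its two sides \citep{Plonka}. Quantifiers play no part in
the definition. Without additives, it reduces to a single sequence of
inequalities.

\begin{lem}\label{l:monoid}
Suppose that $a^ib^j=a^{i+j}$ and $b^ia^j=b^{i+j}$ in a commutative monoid, with
$i\geq0$ and $j\geq1$. Then $a^N=b^N$ for some $N\geq1$.
\end{lem}
\begin{pf}
By induction on $n$, we have $a^ib^{nj}=a^{i+nj}$. If $M\geq i$ is a positive
multiple of $j$, it follows that $a^Mb^M=a^{2M}$. Symmetrically,
$a^Mb^M=b^{2M}$.\qed
\end{pf}

\begin{prop}[Powers]\label{p:powers}
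Let $\cF$ be a fragment without additives.
\begin{enumerate}
\item If $\cF$ has mix, a model is regular iff $t^N\neq\id_1$ for all $N\geq1$,
where $t$ is the generic scalar in the context $\oc1$.
\item Otherwise, a model is regular iff $(m\circ x)^N\neq(m\circ y)^N$ for all
$N\geq1$, where $m:\bot\to1$ and $x,y:1\to\bot$ are generic.
\end{enumerate}
\end{prop}
\begin{pf}
1. A term containing $y$ has value $x^iy^j$ with $j\geq1$. If this equals
$x^{i+j}$, specializing $x$ to $\id_1$ and $y$ to $t$ gives $t^j=\id_1$.
Conversely, $t^N=\id_1$ gives $y^N=x^N$.

2. Since $\bot\multimap\bot\cong1$, currying turns the generic $\mu$ into a
generic $m:\bot\to1$. Writing $\bar a$ for the scalar $m\circ a$, we have
$a\cdot b=b\circ\bar a$, and therefore $\overline{a\cdot b}=\bar a\bar b$. Thus
an equation $E(x,y)=E(x,x)$, with $y$ occurring in $E$, implies
$\bar x^i\bar y^j=\bar x^{i+j}$ for some $j\geq1$. We may exchange $x$ and $y$,
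so Lemma~\ref{l:monoid} gives $\bar x^N=\bar y^N$. Conversely, this last equation
implies $E(x,y)=E(x,x)$ for the term $E=y\cdot(y\cdot(\cdots(y\cdot x)))$ with
$N$ occurrences of $y$.\qed
\end{pf}

In $\cL$ itself, the first condition compares two morphisms $\oc1\to1$: the
contraction of $N$ derelictions, and the weakening.

\subsection{From proofs to terms}

\begin{defn}[Skeleton]
Let $\pi$ be a normal proof and $k\in\Int$. The \emph{skeleton} $E_{\pi,k}$ is
the term read off the proof tree as follows. An axiom becomes $y$ if exactly one
of its formulas has level $k$, and $x$ otherwise. The rule for $1$ becomes $x$,
and nullary mix becomes $e$. Tensor and binary mix become $\cdot$, and the rule
for $\with$ becomes $\diamond$. Rules with one premise are skipped.
\end{defn}

Fix a context. In it, fix copoints $\mu,\beta$ as required by the fragment, a
point $v$ of $D$ and a copoint $w$ of $D$. Fix also a propositional variable $Z$.

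\begin{defn}[Observer]\label{d:obs}
The copoints $c^n_A$ of $\sem A$ are defined by induction on $n\geq0$, and then
on the size of $A$:
\begin{align*}
 c^n_X&=w, & c^n_{X^\bot}&=v^\bot,\\
 c^n_1&=w\circ v, & c^n_\bot&=\id_\bot,\\
 c^n_{A\otimes B}&=\mu\circ(c^n_A\otimes c^n_B), &
 c^n_{A\parr B}&=c^n_A\parr c^n_B,\\
 c^n_{A\with B}&=\beta\circ(c^n_A\with c^n_B), &
 c^n_{A\oplus B}&=[c^n_A,c^n_B],\\
 c^n_{\oc A}&=c^n_A\circ\varepsilon, & c^n_{\wn A}&=(c^n_A)^{\wn},\\
 c^n_{\forall X.A}&=c^n_{A[Z/X]}\circ p_Z, &
 c^{n+1}_{\exists X.A}&=[c^n_{A[C/X]}]_C,\\
 c^n_{\S A}&=c^n_A.
\end{align*}
Square brackets around copoints denote copairing, and $c^0_{\exists X.A}$ is an
arbitrary copoint.
\end{defn}

The counter $n$ only serves to make the recursion well founded. It matters that
observers do not depend on proofs: the two premises of a contraction must be
observed in the same way, even if they are proved using different witnesses.

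\begin{lem}[Observation]\label{l:obs}
Let $\pi$ be a normal proof of $\vdash\Gamma$ of height at most $n$, where
$\Gamma=A_1,\ldots,A_r$. For all $k\in\Int$,
\[
 (c^n_{A_1}\parr\cdots\parr c^n_{A_r})\circ\theta^\Gamma_k\circ\sem\pi
 =E_{\pi,k}(wv,\,wsv).
\]
\end{lem}
\begin{pf}
Put $c^n_{A,k}=c^n_A\circ\theta^A_k$. By Definition~\ref{d:int}, the naturality
of $\varepsilon$ and the last equation of~\eqref{e:prom}, these copoints satisfy
the displayed clauses of Definition~\ref{d:obs}, with two changes. In the clauses
for $\oc$, $\wn$ and $\S$, the subscript $k$ becomes $k-1$ on the right. At
atoms, for $k=0$, we have $c^n_{X,0}=ws$ and $c^n_{X^\bot,0}=(sv)^\bot$.

Given copoints $g_j$ of $\sem{A_j}$, write
$\pi\ev{g_1,\ldots,g_r}=(g_1\parr\cdots\parr g_r)\circ\sem\pi$. We prove a more
general claim. Give the conclusions arbitrary levels $i_1,\ldots,i_r$, propagate
them upwards, and define the skeleton accordingly. If each $n_j$ is at least the
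height of $\pi$, then
\[
 \pi\ev{c^{n_1}_{A_1,k-i_1},\ldots,c^{n_r}_{A_r,k-i_r}}=E_{\pi,k}(wv,wsv).
\]
The argument is by induction on the height. For an axiom, the left side is
$ws^dv$, where $d$ is the number of its formulas of level $k$. The claim follows
from $s^2=\id$. The rule for $1$ gives $wv$, and nullary mix gives $e$.

Otherwise, let $\pi_1$, and possibly $\pi_2$, be the premises of the last rule.
For arbitrary copoints of the appropriate objects, we have:
\[
\begin{array}{lr@{\;}c@{\;}l}
\text{tensor}&\pi\ev{\vec g,\vec h,\mu\circ(a\otimes b)}&=&
  \pi_1\ev{\vec g,a}\cdot\pi_2\ev{\vec h,b}\\
\text{with}&\pi\ev{\vec g,\beta\circ(a\with b)}&=&
  \pi_1\ev{\vec g,a}\diamond\pi_2\ev{\vec g,b}\\
\text{mix}&\pi\ev{\vec g,\vec h}&=&\pi_1\ev{\vec g}\cdot\pi_2\ev{\vec h}\\
\text{bottom}&\pi\ev{\vec g,\id_\bot}&=&\pi_1\ev{\vec g}\\
\text{par}&\pi\ev{\vec g,a\parr b}&=&\pi_1\ev{\vec g,a,b}\\
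\text{paragraph}&\pi\ev{\vec g,a}&=&\pi_1\ev{\vec g,a}\\
\text{plus, exists}&\pi\ev{\vec g,[a_i]_i}&=&\pi_1\ev{\vec g,a_j}\\
\text{for all}&\pi\ev{\vec g,a\circ p_Z}&=&\pi_1[Z/X]\ev{\vec g,a}\\
\text{promotion}&\pi\ev{\vec g,a\circ\varepsilon}&=&\pi_1\ev{\vec g,a}\\
\text{dereliction}&\pi\ev{\vec g,a^{\wn}}&=&\pi_1\ev{\vec g,a}\\
\text{weakening}&\pi\ev{\vec g,a^{\wn}}&=&\pi_1\ev{\vec g}\\
\text{contraction}&\pi\ev{\vec g,a^{\wn}}&=&\pi_1\ev{\vec g,a^{\wn},a^{\wn}}
\end{array}
\]
where $j$ is the summand selected by the rule.

For the first two lines, closing the context formulas turns $\pi_1,\pi_2$ into
points $u_1,u_2$ of the active formulas. It turns $\pi$ into $u_1\otimes u_2$ or
$\langle u_1,u_2\rangle$, respectively, whence the equations. The next four lines
hold by the definition of $\sem\pi$, and the two after them by the laws of
coproducts and products. The line for promotion holds because $\varepsilon$
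cancels a promotion. The last three lines are~\eqref{e:prom}.

In each line, if the left side carries the copoints prescribed by the claim for
$\pi$, then the right side carries those prescribed for the premises. Indeed, the
subscript $k-i$ decreases exactly when the level $i$ increases. A counter
decreases only at an $\exists$ rule, by one, and the height decreases as well.
Finally, $\pi_1[Z/X]$ is normal, with the same height and skeleton as $\pi_1$.
The induction hypothesis concludes.\qed
\end{pf}

\begin{lem}\label{l:key}
If some normal proof outside \Lev\ is invariant, then there is a term $E$
containing $y$ such that $E(wv,wsv)=E(wv,wv)$.
\end{lem}
\begin{pf}
Such a proof $\pi$ has an axiom with levels $k\neq k'$, so $y$ occurs in
$E=E_{\pi,k}$. Levels are non-negative, so $E_{\pi,-1}$ is the term $E(x,x)$. By
invariance, $\theta^\Gamma_k\circ\sem\pi=\theta^\Gamma_{-1}\circ\sem\pi$. Apply
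Lemma~\ref{l:obs} to both sides.\qed
\end{pf}

\subsection{From terms to proofs}

Let $\delta_1$ be the proof of $\vdash\wn X^\bot,\wn\wn X$ consisting of an axiom
and three derelictions. Its axiom has levels $1$ and $2$.

\begin{lem}[Realization]\label{l:real}
Suppose that $\cL$ is not regular for $\cF$. Then some quantifier-free sequent
has two normal proofs in $\cF$, exactly one of which is in \Lev, whose
denotations coincide whatever objects are assigned to the variables.
\end{lem}
\begin{pf}
Consider the sequent
\[
 \vdash\wn(\bot\otimes\bot),\ \wn(\bot\with\bot),\ \wn1,\ \wn X^\bot,\ \wn\wn X,
\]
omitting either of the first two formulas when the corresponding factor of
$P_\cF$ is omitted. Its proofs denote points of $\bot$ in the context formed by
the dual formulas. This context contains $\mu$, $\beta$ and $x$ as before, and
also a point $z$ of $\bot$, denoted by $\delta_1$.

We associate with each term $E$ a normal proof $\pi_E$ of this sequent, using
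weakenings and contractions as needed:
\begin{itemize}
\item $\pi_x$ is the rule for $1$ followed by a dereliction, $\pi_y$ is
$\delta_1$, and $\pi_e$ is nullary mix;
\item for $\pi_{E\diamond E'}$, apply the $\bot$ rule to $\pi_E$ and to
$\pi_{E'}$, then the $\with$ rule, then a dereliction;
\item for $\pi_{E\cdot E'}$, mix $\pi_E$ and $\pi_{E'}$ if $\cF$ has mix;
otherwise proceed as in the previous case, with $\otimes$ in place of $\with$.
\end{itemize}
These constructions transcribe the definitions of the operations, so
$\sem{\pi_E}=E(x,z)$ by induction on $E$.

Now take $E$ containing $y$ such that $E(x,y)=E(x,x)$ generically. Specializing
$y$ to $z$ gives $\sem{\pi_E}=\sem{\pi_{E(x,x)}}$. The first proof has an axiom
with levels $1$ and $2$. The second has no axiom, so it is in \Lev.\qed
\end{pf}

\section{Characterizations of Linear Logic by Levels}\label{s:char}

\subsection{The Boolean characterization}

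Let $\Bool=1\oplus1$, with injections $\mathsf{true}$ and $\mathsf{false}$.

\begin{defn}[Boolean base]
A base $(D,s)$ is \emph{Boolean} if there are $v:1\to D$ and $r:D\to\Bool$ such
that $rv=\mathsf{true}$ and $rsv=\mathsf{false}$.
\end{defn}

Every model has Boolean bases. One is $\Bool$ with the exchange of its summands.
Another, of the form used by \citet{BMT}, is $(\Bool\otimes\Bool,\gamma)$, with
$v=\mathsf{true}\otimes\mathsf{false}$ and $r=\id_\Bool\otimes[\id_1,\id_1]$.

\begin{thm}[Exact semantic characterization of \Lev]\label{th:main}
Fix an interpretation of a fragment $\cF$ in a model $\cL$, with a Boolean base.
The following are equivalent:
\begin{enumerate}
\item a normal proof of $\cF$ is in \Lev\ iff it is invariant;
\item whenever exactly one of two normal proofs of a sequent is in \Lev, some
interpretation of $\cF$ in $\cL$ distinguishes them;
\item $\cL$ is regular for $\cF$.
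\end{enumerate}
\end{thm}
\begin{pf}
Invariance depends only on the conclusion and the denotation, so 1 implies~2. By
Lemma~\ref{l:real}, 2 implies~3.

Assume 3. Proofs in \Lev\ are invariant by Lemma~\ref{l:sound}. For the converse,
work in the context $P_\cF$. Take $v$ and $r$ from the Boolean base, and put
$w=[x,y]\circ r$. Then $wv=x$ and $wsv=y$. By Lemma~\ref{l:key}, an invariant
normal proof outside \Lev\ would yield a generic equation $E(x,y)=E(x,x)$ with
$y$ occurring in $E$, contrary to regularity.\qed
\end{pf}

Condition 2 is necessary for any characterization of \Lev\ by denotations in
$\cL$, so no other choice of tests can succeed in more models. The theorem also
covers proofs with cuts: in a regular model, such a proof is invariant iff any
normal form of it is in \Lev.

The point of $\sem{\forall X.X}$ was used only to define $c^0_{\exists X.A}$. If
it is not assumed, condition 1 is equivalent to regularity in the larger context
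$P_\cF\otimes\oc\sem{\forall X.X}$. To see this, use the new generic point in
Definition~\ref{d:obs}, and weaken the two proofs of Lemma~\ref{l:real} by
$\wn\exists X.X$.

\subsection{Arbitrary bases}

In the presence of mix, let $\delta_N$ be the proof of
$\vdash\wn X^\bot,\wn\wn X$ obtained by mixing $N\geq1$ copies of $\delta_1$ and
contracting. None of these proofs is in \Lev. They turn out to be the only ones
that need checking.

\begin{thm}[Completeness of a given base]\label{th:base}
Let $\cF$ have mix and no additives. An interpretation of $\cF$, with any base
$(D,s)$, is complete iff no $\delta_N$ is invariant.
\end{thm}
\begin{pf}
Necessity is clear. Suppose that the interpretation is not complete, and let
$v,w$ be generic in the context $\oc D\otimes\oc(D^\bot)$. Consider the scalars
$a=wv$ and $b=wsv$. Lemma~\ref{l:key} gives $a^ib^j=a^{i+j}$ with $j\geq1$.
Specializing $v$ to $sv$ exchanges $a$ and $b$. By Lemma~\ref{l:monoid}, there is
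$N\geq1$ such that $(wv)^N=(wsv)^N$.

Now $\delta_N$ denotes $(wv)^N$ in the context $\oc D\otimes\oc\oc(D^\bot)$,
where $w$ is the dereliction of the second generic point. The test of index $1$
replaces $v$ with $sv$, that of index $2$ replaces $w$ with $ws$, and the others
are identities. Hence $\delta_N$ is invariant.\qed
\end{pf}

For a default assignment, substitute $X\otimes X$ for $X$ in $\delta_N$ and
expand the axioms. The test of index $1$ replaces the resulting $N$ identities
with symmetries. Swap-sensitivity thus implies that no $\delta_N$ is invariant,
and we recover the theorem of \citet{BMT}. By Lemma~\ref{l:real}, it also implies
regularity for their fragment.

\subsection{Concrete models}

Following \citet{BMT}, call a model \emph{non-trivial} if it distinguishes two
proofs of some formula.

\begin{prop}\label{p:chu}
For each $M\geq1$ there is a non-trivial model with $\bot=1$ in which
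$t^N=\id_1$ iff $M$ divides $N$.
\end{prop}
\begin{pf}
Let $G$ be the cyclic group of order $M$. The category of $G$-sets is complete,
cocomplete and symmetric monoidal closed, with tensor $\times_G$ and unit $G$.
Apply the Chu construction \citep{Barr} to it, relative to the object $G$. The
result is a $*$-autonomous category $\cL$. Its objects are pairs $(S,T)$ of
$G$-sets with an equivariant pairing $S\times_GT\to G$, and its morphisms are
adjoint pairs of equivariant maps. Both $1$ and $\bot$ are $(G,G)$ with the
multiplication, and the scalars are the elements of $G$. Small coproducts exist,
given by $(\coprod S_i,\prod T_i)$, and so do products, by duality.

The functor $I\mapsto\coprod_I1$ from \Set\ to $\cL$ is strong symmetric monoidal
and left adjoint to $\cL(1,-)$. We thus have a linear-non-linear adjunction, in
which $\oc A$ is a coproduct of copies of $1$ indexed by the points of $A$
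\citep[compare][]{LS}. The scalars in the context $\oc1$ are the functions
$G\to G$, multiplied pointwise, and $t$ is the identity function. Its order is
$M$.

Finally, the first component of $\Bool\otimes\Bool$ consists of four copies of
$G$, two of which are exchanged by $\gamma$. So the model distinguishes the two
nets proving $X\otimes X\multimap X\otimes X$.\qed
\end{pf}

Hence non-triviality does not suffice, and neither does any finite set of the
inequalities $t^N\neq\id_1$. For $M=1$ the model is simply
$\Set\times\Set^{\mathrm{op}}$. There $\delta_1$ is invariant for every base,
because its conclusion has only one point.

\begin{prop}\label{p:examples}
Consider models with $\bot=1$.
\begin{enumerate}
\item A non-trivial model with zero morphisms is regular for all fragments
without additives.
\item \Rel\ is regular for all fragments.
\item \Coh\ is not regular for any fragment with additives.
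\item Suppose that $\cL$ is enriched in abelian groups and that its scalars form
a field. Then $\cL$ is regular for a fragment with additives iff this field has
characteristic zero.
\end{enumerate}
\end{prop}
\begin{pf}
Regularity with mix implies regularity without it, by specializing $\mu$ to the
canonical map. The irregular equations below do not involve $\mu$ or $e$. We may
therefore assume that mix is present.

1. If $t^N=\id_1$, specializing $t$ to $0$ gives $\id_1=0$. Then all points are
zero, and the model is trivial.

2. A scalar in the context $P_\cF$ is a set of monomials in $x,y$ and the two
elements $p,q$ of $1\oplus1$. The product is computed elementwise, and
$a\diamond b=pa\cup qb$. By induction, every term has a non-empty value, and $y$
appears in this value iff it occurs in the term.

3. The same computation applies, except that monomials containing both $p$ and
$q$ are discarded, these tokens being incoherent. With the set exponential,
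multiplicities are also forgotten. Both $(x\diamond y)\diamond x$ and
$(x\diamond x)\diamond x$ have the value $\{p^2x,qx\}$.

4. Products are biproducts, so $a\diamond b=pa+qb$, where the scalars $p,q$ are
the components of $\beta$. In characteristic zero, specialize to $p=q=x=1$ and
$y=2$. If $y$ occurs in $E$, then $E(1,2)>E(1,1)$ as positive integers. In
characteristic $\ell>0$, take the complete $\diamond$-tree of depth $\ell$. Put
$y$ at the $\ell$ leaves reached by exactly one right turn, and $x$ elsewhere.
The coefficient of $y$ is $\ell p^{\ell-1}q=0$.\qed
\end{pf}

Regularity is strictly weaker than swap-sensitivity. Take \Coh\ with the set
exponential, and interpret $X$ by any space. Let $A=X\otimes X\multimap X\otimes
X$, and let $\rho_{i,j}$ be the net of conclusion $\wn A$ which contracts the
derelictions of $i$ identities and $j$ symmetries. A clique of $A$ and a clique
of $A^\bot$ share at most one token. So, for all $i,j\geq1$, the net $\rho_{i,j}$
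denotes the set of cliques $\{a,b\}$ of $A^\bot$ with $a$ in the identity and $b$
in the symmetry. Yet $\rho_{1,2}$ arises from $\rho_{2,1}$ by a swap. (This
instance of swap-sensitivity is not one that the proof of \citet{BMT} uses.)

Propositions~\ref{p:exist} and~\ref{p:examples}, together with
Theorem~\ref{th:main}, give the following.

\begin{thm}[Second order \Lev]\label{th:second}
Second order linear logic with paragraph, binary additives and mix has an
interpretation in \Rel, with a two-element set at every variable, such that a
normal proof is in \Lev\ iff it is invariant. The same holds in \Coh, with
$\Bool$ at every variable, for the fragment without additives. With additives, no
interpretation in \Coh\ is complete.\qed
\end{thm}

In particular, both models characterize the second order multiplicative system
for which \citet{BM} prove the correspondence with elementary time.

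\subsection{The additive units}

It remains to consider $0$ and $\top$, with the rule $\vdash\Gamma,\top$, which
puts no constraint on indexes. We interpret $\top$ by the terminal object. Here
the characterization fails even for provability, so it cannot be rescued by
identifying more normal proofs.

\begin{prop}\label{p:top}
Let $B=X^\bot\parr\S X$. The sequent $\vdash B\otimes\top,B\otimes\top$ has a
normal proof which is invariant in every model and for every base, but it has no
normal proof in \Lev.
\end{prop}
\begin{pf}
The object $\top\parr Y$ is terminal for every $Y$. Let $u$ be the unique point
of $\top\parr\top$. For points $a,b$ of $\sem B$, put
\[
 f(a,b)=\bigl((a\otimes\id_\top)\parr(b\otimes\id_\top)\bigr)\circ u .
\]
The morphism $(\id_\top\parr(b\otimes\id_\top))\circ u$ has a terminal codomain,
so $f(a,b)$ does not depend on $b$. Symmetrically, it does not depend on $a$.

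Let $\pi$ be obtained by a tensor rule from the obvious normal proof of
$\vdash B$, whose denotation we call $a$, and the rule
$\vdash\top,B\otimes\top$. Then $\sem\pi=f(a,a)$. The test of index $k$ sends
this point to $f(\theta^B_ka,\theta^B_ka)$, which is the same. So $\pi$ is
invariant.

In any normal proof of the sequent, $X^\bot$ has level $0$ and $X$ has level $1$.
A normal proof in \Lev\ would therefore contain no axiom. Declare both literals
false and $\top$ true, and read $\otimes$, $\parr$, $\S$ as conjunction,
disjunction and identity. By induction, each non-empty sequent of such a proof
would contain a true formula, with or without mix. But $B\otimes\top$ is
false.\qed
\end{pf}

\end{document}
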